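\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
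\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Divergent diagonal orbits and recurrence]{Translates of Divergent Diagonal Orbits via Recurrence at the Finite Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shapira and Zheng which describes the limits, up to scaling, of translates of a divergent diagonal orbit in $\SL(n,\bR)/\SL(n,\bZ)$. We keep Ratner's measure classification. The linearization technique is replaced by Poincar\'e recurrence for the rational diagonal group acting at the finite places, and quantitative nondivergence is replaced by a first moment computation.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Our subject is the distribution of a closed orbit of infinite volume after it has been moved by a large element of the ambient group. The simplest instance can be drawn in the upper half plane. The imaginary axis projects to a geodesic on the modular surface which runs into the cusp at both ends. Tilt it to the ray $\{y(T+i):y>0\}$. The two ends still escape, but the middle part becomes equidistributed as $T\to\infty$. This was proved by Oh and Shah \cite{OS14} and refined by Kelmer and Kontorovich \cite{KK18}. By the method of \cite{DRS93}, statements of this kind count integral points on homogeneous varieties.

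Shapira and Zheng \cite{SZ19} found all limits of translates of a divergent diagonal orbit in $\SL(n,\bR)/\SL(n,\bZ)$, for every $n$. Their proof has four ingredients:
\begin{itemize}
\item a family of polytopes which locates the part of the orbit outside the cusp, and whose growth is proved by means of graphs;
\item the quantitative nondivergence theorem of Kleinbock and Margulis \cite{KM98}, adapted to exponential polynomials;
\item Ratner's classification of unipotent invariant measures \cite{Rat91};
\item the linearization technique of Dani and Margulis \cite{DM93}, run on further polytopes attached to the adjoint representation, which shows that no mass collects on smaller homogeneous subspaces.
\end{itemize}
Zhang extended the result to all maximal $\bQ$-tori \cite{Zha19} and to observable subgroups \cite{Zha21}. His proofs also use \cite{KM98}, and they use linearization through the work of Eskin, Mozes and Shah \cite{EMS96}.

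The tilted ray has a symmetry which plays no part in this scheme. It is preserved by $z\mapsto r^2z$ for every positive rational $r$, whatever the value of $T$. On the modular surface these maps are branches of Hecke correspondences.

\begin{question}\label{q}
Does this symmetry, by itself, keep the limit measures away from smaller homogeneous subspaces?
\end{question}

We show that it does, for every $n$, as soon as the limit is a finite measure. Finiteness in turn has an elementary proof. Of the four ingredients above, only Ratner's theorem and the definition of the first polytope remain.

\section{Basic definitions and results}\label{defres}

\subsection{Topologies}\label{top}
For a locally compact second countable Hausdorff space $Y$, let $\cM(Y)$ be the space of locally finite measures on $Y$, with the weakest topology in which $\mu\mapsto\mu(f)=\int f\,d\mu$ is continuous for every $f\in C_c(Y)$. We use the following standard facts. The space $\cM(Y)$ is metrizable. A sequence which is bounded on each compact set has a convergent subsequence. Products of measures, and pushforwards under proper continuous maps, are continuous operations. A continuous group action on $Y$ induces a jointly continuous action on $\cM(Y)$.

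Write $[\mu]$ for the class of $\mu\neq0$ modulo positive scalars, and give the set of classes the quotient topology. If $\lambda_k\mu_k\to\nu\ne0$ for some $\lambda_k>0$, then $[\mu_k]\to[\nu]$. Limits of classes are unique, since the ratios $\mu(f)/\mu(f_0)$ are continuous where defined and separate classes. A limit point of a sequence is the limit of a subsequence.

\subsection{Main results}
Let $n\ge2$, $G=\SL(n,\bR)$, $\Gamma=\SL(n,\bZ)$ and $X=G/\Gamma$, and let $m_X$ be the invariant probability measure on $X$. Let $A$ be the group of positive diagonal matrices in $G$. We identify $\Lie(A)$ with $\{t\in\bR^n:\sum t_i=0\}$, put $a_t=\diag(e^{t_1},\dots,e^{t_n})$, and denote Lebesgue measure on $\Lie(A)$ by $\Vol$. The identity component of a group $H$ is $H^0$, and $C_G(\cdot)$ is the centralizer in $G$.

An orbit $Hx$ is \emph{periodic} if it carries a nonzero $H$-invariant measure $\mu_{Hx}\in\cM(X)$, which is then also called periodic. The orbit $Ax$ is \emph{divergent} if $a\mapsto ax$ is proper. In that case we take $\mu_{Ax}$ to be the image of $\Vol$ under $t\mapsto a_tx$.

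\begin{definition}
For a connected subgroup $S\subset A$ and a sequence $\{g_k\}$ in $G$, let $\cA(S,\{g_k\})$ be the space of those $Y\in\Lie(S)$ for which the sequence $\Ad(g_k)Y$ is bounded.
\end{definition}

The following three theorems are Theorems 2.4, 2.5 and 2.6 of \cite{SZ19}. Part (3) of the first one contains Corollary 10.1 there, which is the input for the counting of integral matrices in that paper.

\begin{theorem}\label{main}
Let $Ax\subset X$ be divergent and let $\{g_k\}$ be any sequence in $G$.
\begin{enumerate}
\item Some subsequence of $[(g_k)_*\mu_{Ax}]$ converges to the class of a periodic measure.
\item Put $\cA=\cA(A,\{g_k\})$ and $L=C_G(\cA)^0$. Assume that $\Ad(g_k)Y\to\infty$ for every $Y\in\Lie(A)\setminus\cA$. Then $\exp\cA$ is the identity component of the center of $C_G(\cA)$, the orbit $Lx$ is periodic, and
$$\lambda_k(b_k^{-1}g_k)_*\mu_{Ax}\to\mu_{Lx}$$
for some $\lambda_k>0$ and some bounded sequence $b_k\in G$. Every limit point of $[(g_k)_*\mu_{Ax}]$ is a translate of $[\mu_{Lx}]$.
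\item If $\cA=\{0\}$ in \textup{(2)}, then for every $0<\delta\le1$
$$\frac1{\Vol(\Omega_{g_k,\delta})}(g_k)_*\mu_{Ax}\to m_X,$$
where $\Omega_{g,\delta}$ is the polytope of Definition \ref{poly}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{triang}
Let $Ax$ be divergent and let $g_k=(u_{ij}(k))$ be upper triangular unipotent matrices. Assume that for each $i<j$ the sequence $u_{ij}(k)$ is identically zero or tends to infinity. Then $[(g_k)_*\mu_{Ax}]\to[\mu_{Lx}]$, where $L=C_G(\cA(A,\{g_k\}))^0$.
\end{theorem}

\begin{theorem}\label{reductive}
Let $Ax$ be divergent, let $H\supset A$ be a connected reductive subgroup of $G$, and let $S$ be the identity component of its center. Then $Hx$ is periodic, and parts \textup{(1)} and \textup{(2)} of Theorem \ref{main} hold with $\mu_{Hx}$, $\cA(S,\{g_k\})$ and $\Lie(S)$ in place of $\mu_{Ax}$, $\cA(A,\{g_k\})$ and $\Lie(A)$. If $\cA=\{0\}$ in \textup{(2)}, then $[(g_k)_*\mu_{Hx}]\to[m_X]$.
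\end{theorem}

Here are two examples with $n=3$. We write $E_{ij}$ for the matrix units.
\begin{enumerate}
\item For $g_k=\Id+k(E_{12}+E_{23})$ we have $\cA=\{0\}$, and the limit is $[m_X]$.
\item For $g_k=\Id+kE_{12}$ we have $\cA=\bR\cdot\diag(1,1,-2)$. The limit is the class of an infinite measure, invariant under the block diagonal group $L\cong\GL(2,\bR)^0$.
\end{enumerate}

\subsection{Inputs and earlier work}
Apart from textbook material, we quote two results. The first is Ratner's theorem, stated as Theorem \ref{ratner}. Because of it our proof, like that of \cite{SZ19}, gives no rate. The second is Margulis' description of divergent orbits \cite[Appendix]{TW03}:
\begin{equation}\label{margulis}
\text{if $Ax$ is divergent, then $Ax=Aq\Gamma$ for some $q\in\SL(n,\bQ)$.}
\end{equation}
Both are also inputs of \cite{SZ19}. No statement proved in \cite{SZ19}, \cite{Zha19} or \cite{Zha21} is used.

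Several ideas are borrowed. The polytope, the reduction to diagonal blocks and the passage from $A$ to $H$ come from \cite{SZ19}, and the source of unipotent invariance goes back to \cite{EMS96}. The Gram--Schmidt points in Lemma \ref{deep} form an orthogonal set in the sense of Arthur \cite{Art76}. First moments of lattice point counts go back to Minkowski, Hlawka and Siegel. They control escape of mass for compact torus orbits in \cite{ELMV11}, where $p$-adic torus invariance is also used, together with entropy. Adelic lifts of divergent orbits are studied in \cite{DS20,Dav19}. Hecke operators are used to rule out concentration on submanifolds in the work on quantum limits \cite{RS94,SS22}. Lemma \ref{recur} is a variant of the recurrence argument in Furstenberg's proof of the Borel density theorem \cite{Fur76}. For the measures arising in a related counting problem, Luo, Song and Zeng \cite{LSZ26} exclude smaller homogeneous measures in another way, by bounding the mass of lattices with a vector near a given subspace.

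The main new step is Proposition \ref{generic}, which takes the place of linearization. The sections are arranged as follows.
\begin{itemize}
\item In section \ref{con} we show that the volume of $\Omega_{g_k,\delta}$ is asymptotically independent of $\delta$.
\item In section \ref{nondiv} we show that the normalized translates lose no mass.
\item In section \ref{finite} we answer Question \ref{q}, and in section \ref{rat} we combine the answer with Ratner's theorem.
\item In section \ref{proofs} we deduce the three theorems.
\end{itemize}

\section{Convex polytopes}\label{con}
The goal of this section is Proposition \ref{folner}. Let $[n]=\{1,\dots,n\}$. For $I\subset[n]$, let $\bR^I$ be the span of the standard basis vectors $e_i$ with $i\in I$, let $e_I$ be their wedge product, and let $P_I$ be the orthogonal projection onto $\bR^I$. Vectors carry the Euclidean norm and matrices the operator norm. Until the end of section \ref{rat}, $\{g_k\}$ denotes a sequence in $G$ such that
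\begin{equation}\label{star}
\|g_kP_Ig_k^{-1}\|\to\infty\quad\text{for every }\emptyset\ne I\subsetneq[n].
\end{equation}

\begin{definition}[{\cite[Definition 4.1]{SZ19}}]\label{poly}
For $g\in G$ and $0<\delta\le1$, put
$$\Omega_{g,\delta}=\{t\in\Lie(A):\|ga_te_I\|\ge\delta\text{ for all nonempty }I\subset[n]\}.$$
\end{definition}

The function $\psi_I(t)=\log\|ga_te_I\|=\log\|ge_I\|+\sum_{i\in I}t_i$ is affine, and $\psi_{[n]}=0$. So $\Omega_{g,\delta}$ is a convex polytope. It is bounded, because each $t_i$ is bounded below on it.

\begin{lemma}\label{factor}
Let $g\in G$ and let $I_1,\dots,I_r$ be a partition of $[n]$. Then $g=bl$, where $b\in\GL(n,\bR)$ has unit columns, $l$ is block diagonal with blocks of determinant $\|ge_{I_j}\|$, and
$$\max_j\|gP_{I_j}g^{-1}\|\le\|b^{-1}\|\le\sum_j\|gP_{I_j}g^{-1}\|,\qquad\|b^{-1}\|\le n\prod_j\|ge_{I_j}\|.$$
\end{lemma}
\begin{proof}
Let the columns of $b$ indexed by $I_j$ be an orthonormal basis of $g\bR^{I_j}$, oriented like $(ge_i)_{i\in I_j}$. Then $l=b^{-1}g$ has the stated form. Since $b$ is isometric on $\bR^{I_j}$,
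$$\|gP_{I_j}g^{-1}\|=\|bP_{I_j}b^{-1}\|=\|P_{I_j}b^{-1}\|,$$
which gives the first two inequalities. By Cramer's rule and Hadamard's inequality, the entries of $b^{-1}$ have absolute value at most $1/\det b=\prod_j\|ge_{I_j}\|$. This gives the third.
\end{proof}

\begin{lemma}\label{deep}
For every $g\in G$ there is $t^*\in\Lie(A)$ such that
$$\psi_I(t^*)\ge\frac1{n!}\log\frac{\|gP_Ig^{-1}\|}{n}\quad\text{for every }\emptyset\ne I\subsetneq[n].$$
\end{lemma}
\begin{proof}
Let $\sigma$ be an ordering of $[n]$, and apply the Gram--Schmidt process to the columns of $g$ in this order. Since $\det g=1$, we get $t^\sigma\in\Lie(A)$ such that the reordered columns of $ga_{t^\sigma}$ form a unipotent upper triangular matrix in some orthonormal basis. All principal minors of such a matrix equal $1$. Hence $\psi_I(t^\sigma)\ge0$ for all $I$, and equality holds if $I$ is an initial segment of $\sigma$.

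The sum $\psi_I+\psi_{I^c}$ is the constant $\log(\|ge_I\|\|ge_{I^c}\|)$, which is at least $\log(\|gP_Ig^{-1}\|/n)$ by Lemma \ref{factor}. If $\sigma$ begins with $I^c$, then $\psi_I(t^\sigma)$ equals this constant. So the average $t^*$ of the $n!$ points $t^\sigma$ has the required property.
\end{proof}

\begin{proposition}\label{folner}
For every $0<\delta\le1$ we have $\Vol(\Omega_{g_k,\delta})/\Vol(\Omega_{g_k,1})\to1$.
\end{proposition}
\begin{proof}
By \eqref{star} and Lemma \ref{deep}, there are $t_k^*\in\Lie(A)$ and $R_k\to\infty$ with $\log\|g_ka_{t_k^*}e_I\|\ge R_k$ for all $\emptyset\ne I\subsetneq[n]$. For large $k$ the point $t_k^*$ is interior to $\Omega_{g_k,1}$, so this polytope has positive volume. Put $\theta_k=R_k/(R_k-\log\delta)$, so that $(1-\theta_k)R_k+\theta_k\log\delta=0$. As the $\psi_I$ are affine, the homothety with center $t_k^*$ and ratio $\theta_k$ maps $\Omega_{g_k,\delta}$ into $\Omega_{g_k,1}$. Thus the quotient of the volumes lies between $1$ and $\theta_k^{-(n-1)}$, and $\theta_k\to1$.
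\end{proof}

\section{Nondivergence}\label{nondiv}
In this section we prove that all limits of
$$\mu_k=\frac1{\Vol(\Omega_{g_k,1})}(g_k)_*\mu_{A\Gamma}$$
are probability measures. We view $X$ as the space of unimodular lattices, and let $\cK_\epsilon$ be the set of lattices with no nonzero vector shorter than $\epsilon$. By Mahler's criterion $\cK_\epsilon$ is compact, and every compact subset of $X$ lies in some $\cK_\epsilon$.

\begin{lemma}\label{moment}
For $h\in G$ and $\epsilon>0$,
$$\int_{[1,2]^n}\#\{v\in\bZ^n\setminus\{0\}:\|h\diag(y)v\|\le\epsilon\}\,dy\le\sum_{\emptyset\ne I\subset[n]}\frac{(4\epsilon)^{|I|}}{\|he_I\|}.$$
\end{lemma}
\begin{proof}
For a nonnegative Borel function $\phi$ on $\bR$,
$$\sum_{m\in\bZ\setminus\{0\}}\int_1^2\phi(my)\,dy=\int_\bR\phi(z)\sum_{\substack{m\ge1\\|z|/2\le m\le|z|}}\frac1m\,dz\le2\int_\bR\phi(z)\,dz,$$
because the inner sum has at most $|z|$ terms, each at most $2/|z|$. Consider the vectors $v$ whose nonzero coordinates are exactly those in $I$, and apply this inequality in each of these coordinates. Their contribution is at most $2^{|I|}$ times the volume of $\{z\in\bR^I:\|hz\|\le\epsilon\}$. The map $h$ multiplies volumes in $\bR^I$ by $\|he_I\|$, so this volume is at most $(2\epsilon)^{|I|}/\|he_I\|$.
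\end{proof}

\begin{lemma}\label{bad}
Let $g\in G$, $0<\epsilon\le1$ and $B=\{t\in\Lie(A):ga_t\Gamma\notin\cK_\epsilon\}$. Then
$$\Vol(B\cap\Omega_{g,1})\le18^n\epsilon\Vol(\Omega_{g,2^{-n}}).$$
\end{lemma}
\begin{proof}
For $y\in[1,2]^n$ write $\diag(y)=c(y)a_{\tau(y)}$ with $c(y)\in[1,2]$ and $\tau(y)\in\Lie(A)$. The diagonal entries of $a_{\tau(y)}$ lie in $[1/2,2]$, so $\Omega_{g,1}\subset\Omega_{g,2^{-n}}+\tau(y)$. Averaging over $y$, we get
$$\Vol(B\cap\Omega_{g,1})\le\int_{\Omega_{g,2^{-n}}}\int_{[1,2]^n}1_B(t+\tau(y))\,dy\,dt.$$
If $t+\tau(y)\in B$, then $ga_t\diag(y)\bZ^n$ has a nonzero vector of length at most $2\epsilon$. By Lemma \ref{moment} with $h=ga_t$, the inner integral is at most $2^n\sum_{I\ne\emptyset}(8\epsilon)^{|I|}\le18^n\epsilon$.
\end{proof}

\begin{proposition}\label{tight}
Let $Y$ be a locally compact second countable Hausdorff space and $Y\to X$ a proper continuous map. Let $\tilde\mu_k$ be measures on $Y$ which project to $\mu_k$. Then every subsequence of $\tilde\mu_k$ has a further subsequence converging to a probability measure.
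\end{proposition}
\begin{proof}
Let $0<\epsilon\le1$. If $ga_t\Gamma\in\cK_\epsilon$, then Minkowski's convex body theorem bounds the covolume $\|ga_te_I\|$ of each sublattice $ga_t\bZ^I$ from below in terms of $\epsilon$ and $n$. So $t\in\Omega_{g,\delta}$ for some $\delta=\delta(\epsilon,n)\in(0,1]$. This observation, Lemma \ref{bad} and Proposition \ref{folner} give
$$1-18^n\epsilon\le\liminf_k\mu_k(\cK_\epsilon)\le\limsup_k\mu_k(\cK_\epsilon)\le1.$$
The preimages of the sets $\cK_\epsilon$ in $Y$ are compact, and every compact subset of $Y$ lies in one of them. So the upper bound gives convergent subsequences whose limits have mass at most $1$, and the lower bound shows that the mass is $1$.
\end{proof}

\section{Recurrence at the finite places}\label{finite}
This section is devoted to Proposition \ref{generic}. Let $\mathbb A_f$ be the ring of finite adeles of $\bQ$, and put
$$\hX=\bigl(G\times\SL(n,\mathbb A_f)\bigr)/\SL(n,\bQ),$$
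where $\SL(n,\bQ)$ is embedded diagonally. We write $[g,\kappa]$ for the coset of $(g,\kappa)$, and $\kappa_p$ for the component of $\kappa$ at the prime $p$. Every point has a representative with $\kappa\in\SL(n,\widehat\bZ)$, unique up to $\Gamma$. Sending it to $g\Gamma$ defines a proper map $\hX\to X$.

Let $D=A\cap\SL(n,\bQ)$. This countable group acts on $\hX$ \emph{through the finite places only}:
$$d\cdot[g,\kappa]=[g,d\kappa].$$
For $g\in G$ let $\hat\mu_g$ be the image of $\Vol$ under $t\mapsto[ga_t,e]$. It projects to $g_*\mu_{A\Gamma}$. The symmetry described in the introduction is the identity
\begin{equation}\label{hecke}
d\cdot[ga_t,e]=[ga_t,d]=[ga_td^{-1},e],
\end{equation}
which shows that $\hat\mu_g$ is $D$-invariant for every $g$.

For the rest of the section, $\hat\nu$ is an arbitrary $D$-invariant probability measure on $\hX$.

Let $W$ be either $\bQ^n$ with the standard action of $\SL(n)$, or $M(n,\bQ)$ with the action by conjugation. In both cases $D$ acts diagonally in the standard basis of each $\wedge^mW$. For a nonzero subspace $V\subset W$, let $w_V$ be a generator of the line $\wedge^{\dim V}V$.

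\begin{definition}
An \emph{equivariant family} in $W$ assigns to each $g\in G$ a finite, possibly empty, set $\cF(g)$ of nonzero subspaces of $W$. We require that the map $\cF$, which takes countably many values, be Borel, and that $\cF(g\gamma)=\gamma^{-1}\cF(g)$ for all $\gamma\in\SL(n,\bQ)$.
\end{definition}

\begin{lemma}\label{recur}
Let $\cF$ be an equivariant family. For $\hat\nu$-almost every $[g,\kappa]$, every $V\in\cF(g)$ and every prime $p$, the vector $\kappa_pw_V$ is fixed by $D$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|_p$ be the $p$-adic maximum norm in the standard basis, and put
$$\hgt([g,\kappa])=\sum_{V\in\cF(g)}\|gw_V\|\prod_p\|\kappa_pw_V\|_p.$$
Almost all factors of each product equal $1$. By the product formula the sum does not depend on the choice of the $w_V$, and by equivariance it does not depend on the representative $(g,\kappa)$. So $\hgt$ is a finite Borel function on $\hX$.

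Fix $p$, and fix $d\in D$ whose diagonal entries are powers of $p$. The eigenvalues of $d$ on $\wedge^mW$ are powers of $p$, so $d$ preserves $\|\cdot\|_\ell$ for all primes $\ell\neq p$. Replacing $[g,\kappa]$ by $d^j\cdot[g,\kappa]$ therefore changes only the factors at $p$. Suppose that $d$ does not fix $\kappa_pw_V$ for some $V\in\cF(g)$. Then this vector has a nonzero coordinate with eigenvalue $p^c$, $c\ne0$. Hence $\|d^j\kappa_pw_V\|_p$, and with it $\hgt(d^j\cdot[g,\kappa])$, tends to infinity either as $j\to+\infty$ or as $j\to-\infty$. By the Poincar\'e recurrence theorem, applied to $d^{\pm1}$ and the sets $\{\hgt\le R\}$ with $R\in\mathbb N$, this happens only on a null set.

Discard these null sets for all $p$ and $d$. A character $a\mapsto\prod a_{ii}^{c_i}$ of $A$ which is trivial on all the elements $d$ belonging to one prime is trivial. So $\kappa_pw_V$ has nonzero coordinates only for the trivial character, and is fixed by $D$.
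\end{proof}

\begin{definition}
Let $Z\in\fsl(n,\bR)$ be nonzero. An element $g\in G$ is \emph{$Z$-generic} if $g^{-1}Zg$ lies in no proper subspace of $\fsl(n,\bR)$ defined over $\bQ$.
\end{definition}

This property depends only on the coset $g\SL(n,\bQ)$. So it makes sense for points of $\hX$, of $X$, and of $G/\Gamma'$ for $\Gamma'\subset\Gamma$, and it is compatible with the projections to $X$.

\begin{proposition}\label{generic}
For every nonzero $Z\in\fsl(n,\bR)$, $\hat\nu$-almost every point is $Z$-generic.
\end{proposition}
\begin{proof}
Let $V(g)\ne0$ be the smallest subspace of $\fsl(n,\bQ)$ whose real span contains $g^{-1}Zg$. It exists because taking real spans commutes with intersections. Let
$$\fn(g)=\{Y\in M(n,\bQ):[Y,V(g)]\subset V(g)\}$$
be its normalizer. This Lie algebra is defined by linear equations, so its formation commutes with extension of scalars. Define two families:
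\begin{itemize}
\item $\cF_1(g)=\{V(g)\}$, in $W=M(n,\bQ)$;
\item $\cF_2(g)$, in $W=\bQ^n$, is the set of nonzero proper $\fn(g)$-invariant subspaces if this set is finite, and is empty otherwise.
\end{itemize}
For each rational subspace $V$ the set $\{g:V(g)\subset V\}$ is closed, and $V(g\gamma)=\gamma^{-1}V(g)\gamma$ for rational $\gamma$. So both families are equivariant. Fix a point $[g,\kappa]$ at which the conclusion of Lemma \ref{recur} holds for both, and write $V=V(g)$, $\fn=\fn(g)$. We show that $V=\fsl(n,\bQ)$.

\medskip\noindent\emph{Claim 1. For every $p$, the Lie algebra $\fn_p=\kappa_p(\fn\otimes\bQ_p)\kappa_p^{-1}$ contains all diagonal matrices. Moreover $\fn$ is closed under matrix multiplication.}

By Lemma \ref{recur} for $\cF_1$, the space $\kappa_p(V\otimes\bQ_p)\kappa_p^{-1}$ is normalized by $D$. It is therefore spanned by some diagonal matrices and some of the $E_{ij}$, $i\ne j$. Its normalizer $\fn_p$ thus contains all diagonal matrices. Being a Lie algebra, $\fn_p$ is then itself spanned by the diagonal matrices and some of the $E_{ij}$. If it contains $E_{ij}$ and $E_{js}$, then it contains their product $E_{is}$, which is either diagonal or equal to $[E_{ij},E_{js}]$. So $\fn_p$ is closed under multiplication, and so is $\fn$.

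\medskip\noindent\emph{Claim 2. There are only finitely many $\fn$-invariant subspaces of $\overline\bQ{}^n$, and all of them are defined over $\bQ$.}

Let $V'$ be such a subspace, let $p$ be any prime, and let $\iota:\overline\bQ\to\overline\bQ_p$ be any embedding. The $\overline\bQ_p$-span of $\kappa_p\iota(V')$ is $\fn_p$-invariant, so by Claim 1 it is a coordinate subspace. Taking a single pair $(p,\iota)$, we see that there are at most $2^n$ possibilities for $V'$.

Since $\kappa_p$ has entries in $\bQ_p$, the span of $\iota(V')$ is defined over $\bQ_p$. Hence the number field $F$ generated by the ratios of the Pl\"ucker coordinates of $V'$ satisfies $\iota(F)\subset\bQ_p$ for all $p$ and all $\iota$. So every prime splits completely in $F$. By Minkowski's discriminant theorem, every number field other than $\bQ$ has a ramified prime. Therefore $F=\bQ$.

\medskip
We can now finish. For $0<m<n$ the group $D$ fixes no nonzero vector of $\wedge^m\bQ_p^n$. So Lemma \ref{recur} forces $\cF_2(g)=\emptyset$. By Claim 2, the algebra $\fn$ then acts irreducibly on $\overline\bQ{}^n$. By Claim 1 and Burnside's theorem, $\fn=M(n,\bQ)$. Thus $V$ is a nonzero ideal of the simple Lie algebra $\fsl(n,\bQ)$, and $V=\fsl(n,\bQ)$.
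\end{proof}

\begin{remark}
One prime would not be enough. A closed geodesic on the modular surface, attached to a real quadratic field, lifts to a probability measure invariant under the diagonal subgroup of $\SL(2,\bQ_p)$ for any given prime $p$ which splits in that field. Yet none of its points is generic for $Z=\diag(1,-1)$.
\end{remark}

\section{Ratner's theorem}\label{rat}
We now prove equidistribution under the assumption \eqref{star}. Let $\Gamma'$ be a subgroup of finite index in $\Gamma$, and let $\mu_{A\Gamma'}$ be the image of $\Vol$ under $t\mapsto a_t\Gamma'$. The following theorem is due to Ratner. Its last sentence is the usual consequence of Borel density.

\begin{theorem}[{\cite{Rat91}, \cite[Proposition 3.2]{Sha91}}]\label{ratner}
Let $Z\in\fsl(n,\bR)$ be nilpotent and $U=\exp(\bR Z)$. Every ergodic $U$-invariant probability measure on $G/\Gamma'$ is the $gJg^{-1}$-invariant probability measure on a closed set $gJ\Gamma'/\Gamma'$, for some $g\in G$ and some closed connected subgroup $J\supset g^{-1}Ug$. The Lie algebra of $J$ is defined over $\bQ$.
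\end{theorem}

\begin{proposition}\label{haar}
The measures $\mu_k'=\Vol(\Omega_{g_k,1})^{-1}(g_k)_*\mu_{A\Gamma'}$ converge to the $G$-invariant probability measure on $G/\Gamma'$.
\end{proposition}
\begin{proof}
Put $\hat\mu_k=\Vol(\Omega_{g_k,1})^{-1}\hat\mu_{g_k}$. Both $\mu_k'$ and $\hat\mu_k$ project to $\mu_k$ under proper maps. By Proposition \ref{tight}, any subsequence has a further subsequence along which $\mu_k'\to\nu'$ and $\hat\mu_k\to\hat\nu$, where $\nu'$ and $\hat\nu$ are probability measures with the same image in $X$. It suffices to show that $\nu'$ is $G$-invariant.

Let $P=P_{\{1\}}$ and $c_k=\|g_kPg_k^{-1}\|$, so that $c_k\to\infty$. Passing to a subsequence, we may assume that $c_k^{-1}g_kPg_k^{-1}$ converges to a matrix $Z$ of norm one. From $P^2=P$ we get $Z^2=0$. The matrices $Z_k=c_k^{-1}g_k(P-\frac1n\Id)g_k^{-1}$ also converge to $Z$. Since $\exp(\bR Z_k)\subset g_kAg_k^{-1}$ preserves $\mu_k'$, the limit $\nu'$ is invariant under $U=\exp(\bR Z)$.

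By \eqref{hecke}, $\hat\nu$ is $D$-invariant. By Proposition \ref{generic}, almost every point is $Z$-generic for $\hat\nu$, and hence for $\nu'$. So almost every $U$-ergodic component of $\nu'$ gives full measure to the $Z$-generic points. Write such a component as in Theorem \ref{ratner}. Then some $h\in gJ$ is $Z$-generic, and $h^{-1}Zh$ lies in the rational subspace $\Lie(J)$. Therefore $J=G$. Thus almost every ergodic component is $G$-invariant, and so is $\nu'$.
\end{proof}

\section{Proofs of Theorem \ref{main}, Theorem \ref{triang} and Theorem \ref{reductive}}\label{proofs}
It remains to apply Proposition \ref{haar} block by block. For a partition $\cP$ of $[n]$, let $L_\cP\subset G$ be the group of block diagonal matrices whose blocks have positive determinant. Let $S_\cP\subset A$ be the subgroup of matrices which are scalar on each block. Then $L_\cP=C_G(\Lie(S_\cP))^0$, and $S_\cP$ is the identity component of the center of $C_G(\Lie(S_\cP))$. A union of blocks of $\cP$ will be called a \emph{$\cP$-set}. For the partition into singletons, $L_\cP=S_\cP=A$.

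\begin{lemma}\label{blocks}
Let $\cQ$ be a partition and $\{g_k\}$ any sequence in $G$. There is a partition $\cP$, refined by $\cQ$, with the following properties.
\begin{enumerate}
\item $\cA(S_\cQ,\{g_k\})=\Lie(S_\cP)$.
\item For a $\cQ$-set $I$, the sequence $g_kP_Ig_k^{-1}$ is bounded if and only if $I$ is a $\cP$-set.
\item $g_k=b_kl_k$ with $\{b_k\}$ bounded in $G$ and $l_k\in L_\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the diagonal matrices $Y$ which are scalar on the blocks of $\cQ$ and for which $g_kYg_k^{-1}$ is bounded. They form an associative algebra containing $\Id$. Such an algebra of diagonal matrices is spanned by the $P_I$, $I\in\cP$, for a partition $\cP$. This gives (1) and (2). Lemma \ref{factor} for $\cP$ gives $g_k=b_kl_k$ with $b_k^{\pm1}$ bounded. Rescaling $b_k$ and $l_k$ to determinant one gives (3).
\end{proof}

\begin{proposition}\label{product}
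Let $Ax$ be divergent, $\cP$ a partition and $L=L_\cP$. Then $Lx$ is closed and periodic. If $l_k\in L$ and $\|l_kP_Il_k^{-1}\|\to\infty$ for every $I$ which is not a $\cP$-set, then $\lambda_k(l_k)_*\mu_{Ax}\to\mu_{Lx}$ for some $\lambda_k>0$.
\end{proposition}
\begin{proof}
By \eqref{margulis} we may take $x=q\Gamma$ with $q$ rational. Choose $M\in\mathbb N$ such that $Mq$ and $Mq^{-1}$ are integral. Let $I_1,\dots,I_r$ be the blocks of $\cP$ and let $G_j=\SL(\bR^{I_j})$, so that $L=S_\cP\times\prod G_j$ and $A=S_\cP\times\prod A_j$ with $A_j=A\cap G_j$. The principal congruence subgroup $\Gamma_j\subset G_j$ of level $M^2$ fixes $x$. So we have an $L$-equivariant map with image $Lx$,
$$\Phi:S_\cP\times\prod_jG_j/\Gamma_j\to X,\qquad(s,h_1\Gamma_1,\dots,h_r\Gamma_r)\mapsto sh_1\cdots h_rx.$$

This map is proper. Indeed, let $s_j$ be the scalar by which $s$ acts on $\bR^{I_j}$. Since $M\bZ^n\subset q\bZ^n$, the lattice $sh_1\cdots h_rx$ contains $Ms_jh_j\bZ^{I_j}$ for each $j$. If it lies in $\cK_\epsilon$, then Minkowski's convex body theorem bounds each $s_j$ from below. As $\det s=1$, each $s_j$ is also bounded from above. By Mahler's criterion each $h_j\Gamma_j$ then lies in a fixed compact set.

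Hence $Lx$ is closed, and we may take $\mu_{Lx}=\Phi_*(m_S\otimes\bigotimes_jm_j)$, where $m_S$ is a Haar measure on $S_\cP$ and $m_j$ is the invariant probability measure on $G_j/\Gamma_j$. Let $l_{k,j}$ be the component of $l_k$ in $G_j$. For a suitable normalization of $m_S$,
$$(l_k)_*\mu_{Ax}=\Phi_*\Bigl(m_S\otimes\bigotimes_j(l_{k,j})_*\mu_{A_j\Gamma_j}\Bigr).$$
A nonempty proper subset of $I_j$ is not a $\cP$-set, so $\{l_{k,j}\}$ satisfies \eqref{star} in $G_j$ whenever $|I_j|\ge2$. By Proposition \ref{haar}, suitable multiples of $(l_{k,j})_*\mu_{A_j\Gamma_j}$ converge to $m_j$. If $|I_j|=1$ the factor is a point. Taking the product and applying $\Phi_*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triang}]
Let $I\subset[n]$. We have
$$g_kP_Ig_k^{-1}-P_I=[g_k,P_I]\,g_k^{-1}.$$
The $(i,j)$ entry of $[g_k,P_I]$ is $\pm u_{ij}(k)$ if exactly one of $i,j$ lies in $I$, and is zero otherwise. Suppose that $P_I$ does not commute with all the $g_k$. Choose a row $i$ of $[g_k,P_I]$ which is not identically zero, and the first entry $(i,j)$ in it which is not identically zero. Since $g_k^{-1}$ is upper triangular unipotent, the $(i,j)$ entry of $[g_k,P_I]g_k^{-1}$ is again $\pm u_{ij}(k)$, and this tends to infinity.

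So either $P_I$ commutes with all the $g_k$, or $\|g_kP_Ig_k^{-1}\|\to\infty$. Let $\cP$ be given by Lemma \ref{blocks} for the partition into singletons. Then $g_k$ commutes with $P_I$ for $I\in\cP$, so $g_k\in L_\cP=L$. Proposition \ref{product} applies with $l_k=g_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that each of the finitely many sequences $g_kP_Ig_k^{-1}$ is bounded or tends to infinity. Apply Lemma \ref{blocks} to the partition into singletons. Then $\cA=\Lie(S_\cP)$, which gives $L=L_\cP$ and the assertion about the center. Since $b_k^{\pm1}$ is bounded, $l_k=b_k^{-1}g_k$ satisfies the hypothesis of Proposition \ref{product}. Hence $\lambda_k(l_k)_*\mu_{Ax}\to\mu_{Lx}$. Every subsequence has a further subsequence along which $b_k$ converges to some $b\in G$, and there
$$\lambda_k(g_k)_*\mu_{Ax}\to b_*\mu_{Lx}.$$
This limit is the periodic measure on the $bLb^{-1}$-orbit of $bx$. By uniqueness of limits, every limit point of $[(g_k)_*\mu_{Ax}]$ has the form $[b_*\mu_{Lx}]$.

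Our supposition always holds along a subsequence, which proves (1). It holds for the whole sequence under the assumption of (2), as one sees by taking $Y=P_I-\frac{|I|}n\Id$. This proves (2).

In (3) the partition $\cP$ has one block and $\{g_k\}$ satisfies \eqref{star}. The map $\Phi:G/\Gamma_1\to X$ sends $m_1$ to $m_X$ and $\mu_{A\Gamma_1}$ to $\mu_{Ax}$. So (3) follows from Propositions \ref{haar} and \ref{folner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
The algebra $\Lie(H)$ is spanned by $\Lie(A)$ and the $E_{ij}$ which it contains. The corresponding relation on $[n]$ is transitive, and it is symmetric because $H$ is reductive. So $H=L_\cQ$ and $S=S_\cQ$ for a partition $\cQ$, and $Hx$ is periodic by Proposition \ref{product}. We prove the following.

\medskip\noindent\emph{Claim. Let $\cQ$ refine $\cP$, let $L=L_\cP$, and let $l_k\in L$ satisfy $\|l_kP_Il_k^{-1}\|\to\infty$ for every $\cQ$-set $I$ which is not a $\cP$-set. Then $\lambda_k(l_k)_*\mu_{Hx}\to\mu_{Lx}$ for some $\lambda_k>0$.}
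\medskip

Given the claim, parts (1) and (2) follow from the proof of Theorem \ref{main}, with Lemma \ref{blocks} applied to $\cQ$ and with $I$ ranging over the $\cQ$-sets. If $\cA=\{0\}$, then $L=G$ and we take $l_k=g_k$.

To prove the claim, let $h_m\in H$ be the upper triangular unipotent matrix whose $(i,j)$ entry, for $i<j$ in the same block of $\cQ$, equals $m$. It commutes with $P_I$ if $I$ is a $\cQ$-set. For all other $I$ we have $\|h_mP_Ih_m^{-1}\|\to\infty$, by the proof of Theorem \ref{triang}. So suitable multiples of $(h_m)_*\mu_{Ax}$ converge to $\mu_{Hx}$, by Proposition \ref{product}. Choose $m(k)$ such that
$$\|l_kh_mP_I(l_kh_m)^{-1}\|\ge k\quad\text{whenever $m\ge m(k)$ and $I$ is not a $\cQ$-set.}$$
For any choice of $m_k\ge m(k)$, the sequence $l_kh_{m_k}$ satisfies the hypothesis of Proposition \ref{product} for $\cP$. Fix a nonnegative $f_0\in C_c(X)$ with $\mu_{Lx}(f_0)=1$, and write $\langle\mu\rangle=\mu/\mu(f_0)$. Then
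\begin{equation}\label{diag}
\langle(l_kh_{m_k})_*\mu_{Ax}\rangle\to\mu_{Lx}.
\end{equation}
In particular, for large $k$ the function $f_0$ does not vanish identically on $l_kHx\supset l_kh_{m_k}Ax$, so $\langle(l_k)_*\mu_{Hx}\rangle$ is defined. For each such $k$ it is the limit of $\langle(l_kh_m)_*\mu_{Ax}\rangle$ as $m\to\infty$. Choose $m_k\ge m(k)$ so large that the two measures are within $1/k$ of each other in a fixed metric on $\cM(X)$. Then \eqref{diag} gives $\langle(l_k)_*\mu_{Hx}\rangle\to\mu_{Lx}$, which proves the claim and the theorem.
\end{proof}

\end{document}
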